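\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Gt}{\widetilde{G}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\e}{\varepsilon}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\begin{document}

\title{Brown algebras and groups of type $E_7$ over rings}
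\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garibaldi showed that, over a field of characteristic $\ne 2,3$, Brown algebras yield all simply connected groups of type $E_7$ with trivial Tits algebras, and that their inner ideals yield the flag varieties. We determine how far these two theorems extend. The first holds over all semilocal rings. Over a regular domain it holds up to dimension $5$, $1$ or $0$, according to the Tits index of the generic fibre, and the bound is optimal for each of the five possible indexes. Over complex affine varieties it holds exactly up to dimension $2$. The second theorem holds over every commutative ring.
\end{abstract}

\maketitle

The $56$-dimensional representation of a group of type $E_7$ carries a quartic form and an alternating form, which make it a Freudenthal triple system. Such systems can be built from the algebras introduced by Brown \cite{Br}, whose automorphism groups are of type $E_6$; see \cite{AF}. Garibaldi \cite[\S4]{G} proved that over a field of characteristic $\ne 2,3$ all triple systems are obtained in this way. Consequently every simply connected group of type $E_7$ with trivial Tits algebras is the group $\Inv(B)$ of a Brown algebra $B$. He then described the flag varieties of $\Inv(B)$ by means of the inner ideals of $B$.

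Both kinds of object have since been defined over rings. Garibaldi, Petersson and Racine \cite{GPR} showed that triple systems give the strongly inner groups of type $E_7$ over any ring. Alsaody \cite{Als} defined Brown algebras over rings and computed their automorphism groups when $2$ is invertible. When $6$ is invertible he parametrized the Brown algebras that share a triple system; see also \cite{AD}. These papers do not settle whether a given triple system comes from any Brown algebra at all.

That is the question treated here. The answer is yes over every semilocal ring, with no condition on $2$ or $3$ (Theorem \ref{LG}), and no over a certain principal ideal domain (Example \ref{conic}). Our main result, Theorem \ref{main}, gives the exact range in between. Let $G$ be a strongly inner group of type $E_7$ over a regular domain $R$ with fraction field $K$. Then $G$ is of the form $\Inv(B)$ whenever $\dim R\le d$, where $d$ is given by
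\[
\begin{array}{c|ccccc}
\text{anisotropic kernel of $G_K$}&\text{trivial}&D_4&E_6&D_6&E_7\\ \hline
d&5&1&1&0&0
\end{array}
\]
and in every column there is a counterexample of dimension $d+1$. For finitely generated $\C$-algebras, with no hypothesis on the index, the optimal bound is $2$ (Theorem \ref{varieties}).

The description of the flag varieties needs no restriction on the ring. In Sections \ref{idealsec} and \ref{flagsec} we show that the proper nonzero inner ideals of a triple system form a smooth scheme, the disjoint union of nine flag schemes, and that every flag scheme is a scheme of chains of inner ideals. Over fields of characteristic $\ne2,3$, see \cite[\S\S6, 7]{G} and \cite{CG}. The link between inner ideals and geometries goes back to Faulkner \cite{Fa}.

\subsection*{Notational conventions}
Rings are commutative, regular rings are Noetherian, and dimension means Krull dimension. The residue field at a prime $\p$ is $\kappa(\p)$. Torsors and twisted forms are taken in the flat topology.

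Two standard facts are used repeatedly. The \emph{fibre criterion} says that a morphism of $\Z$-schemes of finite type with flat source is an isomorphism if it is one on geometric fibres \cite[17.9.5]{EGA}. \emph{Specialization} says that a proper scheme over a regular domain which has a point over the fraction field has a point over every $\kappa(\p)$. (Apply the valuative criterion along a regular system of parameters.)

We number the simple roots of $E_7$ as in \cite{G}: the nodes $1,2,3,4,5,7$ form a chain and $6$ is attached to $4$. Roots have square length $2$. The \emph{type} of a parabolic subgroup is the set of nodes not in its Levi subgroup.

\section{Background on Freudenthal triple systems}

Let $J$ be the split Albert algebra over $\Z$, with norm $N$, bilinear trace $T$, adjoint $\#$ and cross product $j\times k=(j+k)^\#-j^\#-k^\#$. Put
\[
V=V_0\oplus V_1\oplus V_2\oplus V_3=\Z e\oplus J^-\oplus J^+\oplus\Z f,
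\]
where $J^\pm$ are copies of $J$. For $v=\alpha e+k^-+j^++\beta f$, and $v'$ written likewise, set
\begin{align*}
b(v,v')&=\alpha\beta'-\alpha'\beta+T(j,k')-T(k,j'),\\
q(v)&=4\alpha N(j)+4\beta N(k)-4T(j^\#,k^\#)+(\alpha\beta-T(j,k))^2.
\end{align*}
Let $G_0\subset GL(V)$ be the closure of the $\Q$-group preserving $b$ and $q$. It is the simply connected Chevalley group of type $E_7$.

\begin{defn}
A \emph{triple system} $M$ over a ring $R$ is a twist of $V$ by a $G_0$-torsor over $R$. The corresponding twist of $G_0$ is $\Inv(M)$. The groups $\Inv(M)$ are the \emph{strongly inner} groups of type $E_7$.
\end{defn}

By \cite[Thm.~17.4]{GPR} this agrees with the definition by multilinear forms given there. The module $M$ inherits $b$ and $q$. We call $M$ \emph{split} if the torsor is trivial.

The stabilizer $P\subset G_0$ of $\Z e$ is a parabolic subgroup of type $\{1\}$. It preserves the Lagrangian $V_0\oplus V_1$. Its Levi subgroup preserves each $V_i$, and the stabilizer of $e$ in the Levi subgroup is the derived group $H_0$. This is the isometry group of $N$, the simply connected Chevalley group of type $E_6$. An element $\varphi\in H_0$ acts on $J^+$ by $\varphi$ and on $J^-$ by the inverse adjoint $\varphi^\dagger$. The unipotent radical of the opposite parabolic is a vector group $\{\psi_k\mid k\in J\}$, and
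\begin{equation}\label{psi}
\psi_k(e)=e+k^-+(k^\#)^++N(k)f.
\end{equation}

\begin{defn}
A \emph{singular line} in $M$ is an $R$-point of the twist of $G_0/P\subset\mathbb P(V)$, viewed as a direct summand of rank one. A \emph{singular element} is a generator of a singular line.
\end{defn}

Thus singular lines correspond to parabolic subgroups of type $\{1\}$ in $\Inv(M)$. Singular elements are unimodular, and they are the points of a smooth $R$-scheme. In $V\otimes R$, the singular elements with $e$-coordinate $1$ are those in \eqref{psi}.

The representation $V$ is minuscule. It has a basis of weight vectors $u_\lambda$, with $u_\omega=e$ for the highest weight $\omega$. We write $v_\lambda$ for the coordinates of $v$. For distinct weights $\lambda,\nu$ there are three possibilities:
\begin{itemize}
\item $(\lambda,\nu)=\frac12$ and $\lambda-\nu$ is a root, in which case we call them \emph{adjacent};
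\item $(\lambda,\nu)=-\frac12$ and $\lambda+\nu$ is a root;
\item $\nu=-\lambda$.
\end{itemize}
The root vector $X_\alpha$ sends $u_\lambda$ to $\pm u_{\lambda+\alpha}$ if $(\lambda,\alpha)=-1$, and to $0$ otherwise. The root elements are $x_\alpha(a)=1+aX_\alpha$.

Over a field, the anisotropic kernel of a strongly inner group of type $E_7$ is trivial or of type $D_4$, $E_6$, $D_6$ or $E_7$. The triple system has a singular element precisely in the first three cases, and is split precisely in the first. Tits \cite{Ti} showed that the last case occurs over $k(t)$ if $k$ has characteristic $0$ and carries a central division algebra of degree and exponent $4$. In particular it occurs over $\C(x,y,t)$.

\section{Brown algebras and groups of type $E_6$}

The \emph{split Brown algebra} $B_0$ is the module $V$ with the following multiplication. The elements $e,f$ are orthogonal idempotents with sum $1$, and
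\begin{gather*}
ej^+=j^+=j^+f,\qquad fj^-=j^-=j^-e,\qquad j^\pm k^\pm=(j\times k)^\mp,\\
j^+k^-=T(j,k)e,\qquad k^-j^+=T(j,k)f.
\end{gather*}
Its involution exchanges $e$ and $f$ and fixes $J^\pm$. A \emph{Brown algebra} over $R$ is a twisted form of $B_0\otimes R$, as in \cite{Als}.

Let $\varpi$ be the automorphism of $B_0$ exchanging $e$ with $f$ and $j^+$ with $j^-$, and put $H=H_0\rtimes\langle\varpi\rangle$. The next result is in \cite[\S3.3]{Als} when $2$ is invertible.

\begin{prop}\label{aut}
$\Aut(B_0)=H$ as group schemes over $\Z$.
\end{prop}

\begin{proof}
We first show that the stabilizer of $e$ is $H_0$. Over any ring, an automorphism fixing $e$ preserves the Peirce spaces $J^\pm$. It acts on them by maps $\varphi,\varphi^\dagger$ with $\varphi j\times\varphi k=\varphi^\dagger(j\times k)$ and $\varphi^\dagger j\times\varphi^\dagger k=\varphi(j\times k)$. Put
\[
\theta(y;k,l)=y\times(k\times l)-T(y,k)l-T(y,l)k.
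\]
Linearizing the identity $j^\#\times(j\times k)=N(j)k+T(j^\#,k)j$ of \cite{McC} gives
\[
\theta(j^\#;k,l)=T(j\times k,l)j-(j\times k)\times(j\times l).
\]
It follows that $y=(\varphi j)^\#-\varphi^\dagger(j^\#)$ satisfies $\theta(y;k,l)=0$ for all $k,l$. For each vector $k$ in the weight basis of $J$ there is another basis vector $l$ with $k\times l=0$, so $T(y,k)=0$. Hence $y=0$. Symmetrically $(\varphi^\dagger j)^\#=\varphi(j^\#)$. Now $j^{\#\#}=N(j)j$ shows that $\varphi$ preserves $N$.

Next we work over an algebraically closed field and show that every derivation $D$ kills $e$. The algebra is graded by $\Z/3$, with $J^\pm$ in degree $\pm1$, and we may assume that $D$ is homogeneous. In degree $0$, the equation $De=2eDe$ gives $De=0$. By symmetry it remains to treat degree $1$, where $De=j^+=-Df$ for some $j$. Applying $D$ to $ek^+=k^+$ and to $ey^-=y^-f=0$ gives
\[
Dk^+=(j\times k)^-,\qquad Dy^-=T(j,y)(f-e).
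\]
Applying it to $k^+y^-=T(k,y)e$ then gives
\[
(j\times k)\times y=T(k,y)j-T(j,y)k\qquad\text{for all }k,y.
\]
The $j$ with this property form a submodule of the simple $H_0$-module $J$. It is proper, as one sees by taking distinct basis vectors $j,k$ with $j\times k=0$. So $j=0$.

Thus each geometric fibre of $\Aut(B_0)$ has the same Lie algebra as $H_0$, so it is smooth with identity component $H_0$. It therefore preserves the fixed algebra of $H_0$, which is spanned by $e$ and $f$. So it permutes $e$ and $f$, and equals $H$. The fibre criterion finishes the proof.
\end{proof}

Brown algebras over $R$ therefore correspond to $H$-torsors. The twist of $\Z e\oplus\Z f$ is a quadratic \'etale subalgebra, the \emph{discriminant algebra}. As in \cite{G}, a Brown algebra is \emph{of type 1} if its discriminant algebra is $R\times R$, that is, if its torsor reduces to $H_0$.

\section{Brown algebras and groups of type $E_7$}

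Let $\Gt=\Gm\cdot G_0\subset GL(V)$ be the group of similarities. It contains $\varpi$, which preserves $q$ and negates $b$, and so it contains $H$. It also contains the \emph{grading cocharacter}, which acts on $V_i$ by $t^i$ and multiplies $b$ by $t^3$.

\begin{defn}
Brown algebras and triple systems both induce $\Gt$-torsors. A triple system $M$ is \emph{associated to} a Brown algebra $B$ if their $\Gt$-torsors are isomorphic. Two Brown algebras are \emph{similar} if their $\Gt$-torsors are isomorphic. The group $\Inv(B)$ is the twist of $G_0$ by the torsor of $B$, where $H$ acts by conjugation.
\end{defn}

Over fields of characteristic $\ne2,3$ these are the notions of \cite[\S4]{G}, where similarity is shown to be the same as isotopy. The following should be compared with the description of $E_7/E_6$ in \cite{Als}. Using $\Gt$ in place of $G_0$ makes it valid over $\Z$.

\begin{prop}\label{orbit}
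The map $g\mapsto g(e+f)$ identifies $\Gt/H$ with the open subscheme of $V$ where $q$ is invertible.
\end{prop}

\begin{proof}
By the fibre criterion we may work over an algebraically closed field. The scalars, the coroot $\alpha_1^\vee$ and the grading cocharacter act on $(e,f)$ with weights $(1,1)$, $(1,-1)$ and $(0,3)$. These generate $\Z^2$, which has two consequences. First, the subgroup of $\Gt$ fixing $e$ and $f$ is $H_0$, since the Levi subgroup of $\Gt$ modulo $H_0$ is a torus of rank $2$. Second, $\Lie(\Gt)(e+f)$ contains $e$ and $f$. Root vectors show that it also contains $J^\pm$.

So the orbit of $e+f$ is open, and the stabilizer is smooth of dimension $134-56=78$, with identity component $H_0$. The stabilizer preserves the fixed space $\langle e,f\rangle$ of $H_0$. As $q(\alpha e+\beta f)=\alpha^2\beta^2$, it permutes $e$ and $f$. Hence it is $H$.

The orbit is affine because $H$ is reductive. Its complement in $V$ is therefore the zero set of a homogeneous $G_0$-invariant polynomial $h$. The function $h^4/q^{\deg h}$ is $\Gt$-invariant, hence constant, so $h$ and $q$ have the same zeros.
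\end{proof}

\begin{cor}\label{crit}
Let $M$ be a triple system and $B,B'$ Brown algebras over a ring $R$.
\begin{enumerate}
\item $M$ is associated to some Brown algebra if and only if $q(v)\in R^\times$ for some $v\in M$.
\item If $M$ has a singular element, it is associated to a Brown algebra of type 1.
\item If $\Inv(M)\cong\Inv(B)$ and $B$ is of type 1, then $M$ has a singular line and a Lagrangian direct summand.
\item Suppose $\Pic R=0$. Then $\Inv(M)\cong\Inv(B)$ if and only if $M$ is associated to $B$, and $\Inv(B)\cong\Inv(B')$ if and only if $B$ and $B'$ are similar.
\end{enumerate}
\end{cor}

\begin{proof}
(1): By Proposition \ref{orbit}, such $v$ correspond to reductions of the $\Gt$-torsor to $H$.

(2): A singular line reduces the torsor of $M$ to $P$. Since the base is affine, it reduces further to the Levi subgroup \cite[XXVI.2.3]{SGA}. A generator of the line then reduces it to $H_0$.

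(3): As $H_0\subset P$, the group $\Inv(B)$ has a parabolic subgroup of type $\{1\}$. So does $\Inv(M)$, and the torsor of $M$ reduces to $P$.

(4): We have $\Aut(G_0)=\Gt/\Gm$, and the fibres of $H^1(R,\Gt)\to H^1(R,\Gt/\Gm)$ are orbits of $\Pic R$.
\end{proof}

A ring $R$ is an \emph{LG ring} if every polynomial over $R$, in any number of variables, that takes a nonzero value over each field $R/\mathfrak m$ takes a unit value over $R$. Semilocal rings and rings of dimension $0$ are examples, and LG rings have trivial Picard group \cite{EG}.

\begin{thm}\label{LG}
Over an LG ring, every triple system is associated to a Brown algebra. The map $B\mapsto\Inv(B)$ is a bijection from similarity classes of Brown algebras to isomorphism classes of simply connected groups of type $E_7$ with trivial Tits algebras.
\end{thm}

\begin{proof}
Let $M$ be a triple system. The form $q$ takes a nonzero value over each infinite residue field, being a nonzero polynomial. It does so over each finite residue field because $M$ splits there, by Lang's theorem. Composing $q$ with a surjection $R^n\to M$, we see that it takes a unit value. Since $\Pic R=0$, the map $H^2(R,\mu_2)\to H^2(R,\Gm)$ is injective, so the groups with trivial Tits algebras are the strongly inner ones. Now apply Corollary \ref{crit}(1) and (4).
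\end{proof}

We can now state the main results. Their positive parts are proved in Section \ref{singsec} and their negative parts in Section \ref{countersec}.

\begin{thm}\label{main}
To an anisotropic kernel attach the number $d=5$ if it is trivial, $d=1$ if it is of type $D_4$ or $E_6$, and $d=0$ if it is of type $D_6$ or $E_7$.
\begin{enumerate}
\item Let $M$ be a triple system over a regular domain $R$ with fraction field $K$, and let $d$ be attached to the kernel of $\Inv(M)_K$. If $\dim R\le d$, then $M$ is associated to a Brown algebra $B$. In particular $\Inv(M)\cong\Inv(B)$.
\item For each of the five kernels there is a strongly inner group of type $E_7$ over a regular domain of dimension $d+1$ whose generic fibre has that kernel, and which is not isomorphic to $\Inv(B)$ for any Brown algebra $B$.
\end{enumerate}
\end{thm}

\begin{thm}\label{varieties}
\begin{enumerate}
\item Over a finitely generated algebra of dimension at most $2$ over an algebraically closed field, every triple system is associated to a Brown algebra.
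\item Over some smooth complex affine threefold there is a strongly inner group of type $E_7$ that is not of the form $\Inv(B)$.
\end{enumerate}
\end{thm}

\section{Singular elements}\label{singsec}

Over a Dedekind domain a singular line over the fraction field extends to a singular line over the ring. The difficulty is to find one that is free.

\begin{thm}\label{dedekind}
Let $M$ be a triple system over a Dedekind domain $R$ with fraction field $K$. If $M\otimes K$ has a singular element, then so does $M$.
\end{thm}

\begin{proof}
By properness $M$ has a singular line $L$. Reducing the torsor to the Levi subgroup gives $M=L\oplus M_1\oplus M_2\oplus L^{-1}$. The twist of the group of the $\psi_k$ is the vector group of a projective module $W$ of rank $27$. The last term of \eqref{psi} becomes a cubic form
\[
N\colon W\to\Hom(L,L^{-1})=L^{-2}.
\]

Let $\p$ be a maximal ideal, with completion $\hat R_\p$ and uniformizer $\pi$. The form $N$ takes a nonzero value over $\kappa(\p)$, by the argument used for $q$ in Theorem \ref{LG}. So it is a scalar multiple of the norm of an Albert algebra over $\kappa(\p)$. Call $\p$ \emph{isotropic} if this norm has a nontrivial zero $x$. In that case $x$ or $x^\#$ is nonzero with zero adjoint. Such elements form a smooth scheme, so there is a unimodular $y\in W\otimes\hat R_\p$ with $y^\#=0$, and hence with $N(y)=0$.

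Let $\mathfrak a=\prod\p^{m_\p}$ be a nonzero ideal of $R$ such that $3\mid m_\p$ whenever $\p$ is not isotropic. We claim that $M$ has a singular line isomorphic to $\mathfrak aL$. For isotropic $\p\mid\mathfrak a$, put $x_\p=\pi^{-m_\p}y$ with $y$ as above. For the other $\p\mid\mathfrak a$, put $x_\p=\pi^{-m_\p/3}y$, where $y\in W\otimes\hat R_\p$ has unit norm. In both cases \eqref{psi} shows that $\pi^{m_\p}\psi_{x_\p}(l)$ is a unimodular element of $M\otimes\hat R_\p$, where $l$ is a local generator of $L$. By the Chinese remainder theorem there is $x\in W\otimes K$ such that $x-x_\p$ is integral at each $\p\mid\mathfrak a$ and $x$ is integral elsewhere. Since $\psi_x=\psi_{x-x_\p}\psi_{x_\p}$, the module $\psi_x(\mathfrak aL)$ is a direct summand of $M$. It is generically singular, hence singular. This proves the claim.

Finally choose $w\in W$ with $N(w)\ne0$. The ideal $\mathfrak b=N(w)L^2\subset R$ is isomorphic to $L^2$. Its exponent at a prime that is not isotropic is divisible by $3$, because unimodular vectors have unit norm there. Choose an ideal $\mathfrak c\cong L^{-1}$, and apply the claim to $\mathfrak a=\mathfrak b\mathfrak c^3$. The resulting singular line is isomorphic to $L^2\otimes L^{-3}\otimes L\cong R$.
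\end{proof}

For the split column we need to move singular elements into general position. Over a field, the Bruhat decomposition puts each singular line of $V$ in the orbit of a unique $\langle u_\lambda\rangle$ under the negative Borel subgroup. A generator $v$ then has $v_\lambda\ne0$, and $v_\nu=0$ unless $\nu\le\lambda$. We call $\lambda$ the \emph{leading weight} of $v$. Let $\ell(\lambda)$ be the number of positive roots $\beta$ with $(\lambda,\beta)<0$. It equals the height of $\omega-\lambda$. For a ring $A$, let $E(A)\subset G_0(A)$ be the group generated by the root elements.

The recursion in the next proof is the one behind Deodhar's decomposition \cite{De}.

\begin{lem}\label{moving}
Let $A$ be Noetherian and $v\in V\otimes A$ singular. There is $g\in E(A)$ such that, for every prime $\p$, the leading weight $\lambda$ of $gv$ over $\kappa(\p)$ satisfies $\ell(\lambda)\le\hgt\p$.
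\end{lem}

\begin{proof}
Let $h_v(\lambda)$ be the least height of a prime at which $v$ has leading weight $\lambda$, or $\infty$ if there is none. These primes form a locally closed set, so only finitely many have height $h_v(\lambda)$. Call those \emph{critical} for $\lambda$.

Let $\alpha$ be a simple root, $s$ its reflection, and $n\in E(\Z)$ the usual representative of $s$. Put $v'=n\,x_{-\alpha}(a)v$. If $v$ has leading weight $\lambda$ at $\p$, then $v'$ has leading weight $\lambda$ or $s\lambda$ there. If $(\lambda,\alpha)=-1$ it is $s\lambda$, since $v'_{\lambda+\alpha}\ne0$ at $\p$. If $(\lambda,\alpha)=1$, then $v'_\lambda=\pm v_{\lambda-\alpha}\pm av_\lambda$, so it is $\lambda$ unless $a$ takes one particular value in $\kappa(\p)$.

We can choose $a$ to avoid this value at all primes critical for some $\lambda$ with $(\lambda,\alpha)=1$. Indeed, list them as $\p_1,\p_2,\dots$ by decreasing height, and if $a$ fails first at $\p_i$, add to it an element of $\bigcap_{j<i}\p_j\setminus\p_i$. With this choice,
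\begin{equation}\label{rec}
h_{v'}(\lambda)\ge
\begin{cases}
h_v(s\lambda)+1&\text{if }(\lambda,\alpha)=-1,\\
\min\{h_v(\lambda),h_v(s\lambda)\}&\text{otherwise.}
\end{cases}
\end{equation}

For $w$ in the Weyl group let $\Phi_w=\{\beta>0\mid w^{-1}\beta<0\}$, and let $c_w(\lambda)$ be the number of $\beta\in\Phi_w$ with $(\lambda,\beta)<0$. We show by induction on the length of $w$ that $h_{gv}\ge c_w$ for some $g\in E(A)$. For the longest element this is the lemma.

Suppose $h_v\ge c_w$ and $sw>w$. Then $\Phi_{sw}=\{\alpha\}\sqcup s\Phi_w$. So $c_{sw}(\lambda)$ is $c_w(s\lambda)+1$ if $(\lambda,\alpha)=-1$, and is $c_w(s\lambda)$ otherwise. By \eqref{rec} it suffices to show that $c_w(s\lambda)\le c_w(\lambda)$ when $(\lambda,\alpha)=1$. Let $\beta\in\Phi_w$ satisfy $(s\lambda,\beta)<0\le(\lambda,\beta)$. Then $(\alpha,\beta)>0$ and $\beta\ne\alpha$, so $s\beta=\beta-\alpha$ is a positive root. It lies in $\Phi_w$ because $w^{-1}\alpha>0$, and $(\lambda,s\beta)<0\le(s\lambda,s\beta)$. Thus $s$ injects the roots counted only by $c_w(s\lambda)$ into those counted only by $c_w(\lambda)$.
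\end{proof}

We deduce a form of the stability theorems of Stein \cite{St} and Plotkin \cite{Pl}.

\begin{lem}\label{trans}
If $A$ is Noetherian of dimension at most $4$, then $E(A)$ is transitive on the singular elements of $V\otimes A$.
\end{lem}

\begin{proof}
Put $\lambda_1=\omega$ and $\lambda_{i+1}=\lambda_i-\alpha_i$ for $1\le i\le5$. These six weights are pairwise adjacent, and the first five are the only weights with $\ell\le4$. By Lemma \ref{moving} we may assume that $v_{\lambda_1},\dots,v_{\lambda_5}$ generate the unit ideal. For $i\le5$ the element $x_{\lambda_6-\lambda_i}(a)$ adds $\pm av_{\lambda_i}$ to $v_{\lambda_6}$ and leaves those five coordinates alone. So we can arrange that $v_{\lambda_6}=1$, and then that $v_\omega=1$. Now $v=\psi_k(e)$ for some $k$, and $\psi_k\in E(A)$.
\end{proof}

The next theorem is modelled on Serre's splitting theorem for projective modules, and follows from the lemma by formal patching. For analogous results on octonion algebras see \cite{AHW}.

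\begin{thm}\label{five}
Let $M$ be a triple system over a Noetherian ring $R$ of dimension at most $5$. If $M$ is split over $\kappa(\p)$ for every prime $\p$, then $M$ has a singular element.
\end{thm}

\begin{proof}
We use induction on $\dim R$, the zero ring being a trivial case. Singular elements lift modulo nilpotent ideals by smoothness, so we may assume that $R$ is reduced. Then $M$ splits over the total ring of fractions, and we can identify $M_s$ with $V\otimes R_s$ for some nonzerodivisor $s$.

By induction $M/sM$ has a singular element. It lifts to a singular element $v$ of $\hat M=M\otimes\hat R$, where $\hat R$ is the $s$-adic completion. The element $s$ is a nonzerodivisor in the Jacobson radical of $\hat R$, and $\dim\hat R\le5$. Hence $\dim\hat R_s\le4$. By Lemma \ref{trans}, $v=ge$ with $g=\prod x_{\beta_i}(a_i)$ and $a_i\in\hat R_s$.

The ring $R_s$ is $s$-adically dense in $\hat R_s$. Replacing the $a_i$ by close elements of $R_s$ gives $g'\in E(R_s)$ with $g'g^{-1}\in1+s\End(\hat M)$. As $\Inv(M)$ is closed in $GL(M)$ and $\hat R\subset\hat R_s$, we have $g'g^{-1}\in\Inv(M)(\hat R)$. So $g'e=g'g^{-1}v$ is singular in both $M_s$ and $\hat M$. It comes from $M$, which is the fibre product of $M_s$ and $\hat M$ over $\hat M_s$. It is singular in $M$ because $R\to R_s\times\hat R$ is faithfully flat.
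\end{proof}

\begin{proof}[Proof of Theorems \ref{main}(1) and \ref{varieties}(1)]
The case $d=0$ is contained in Theorem \ref{LG}. In the other cases it suffices, by Corollary \ref{crit}(2), to find a singular element. For $d=1$ use Theorem \ref{dedekind}. For $d=5$, specialization applied to the scheme of Borel subgroups shows that $M$ splits over every $\kappa(\p)$, so Theorem \ref{five} applies.

In Theorem \ref{varieties}(1), each $\kappa(\p)$ is a function field in at most two variables over an algebraically closed field. Over such a field, in any characteristic, torsors under split semisimple simply connected groups are trivial. This is due to Steinberg in one variable and to de Jong, He and Starr \cite[Thm.~1.4]{dJHS} in two. So Theorem \ref{five} applies again.
\end{proof}

\section{Groups that come from no Brown algebra}\label{countersec}

A counterexample has to exclude Brown algebras with every possible discriminant algebra. We achieve this by starting from homogeneous spaces over $\Z$, which have no nontrivial \'etale double covers, and lowering their dimension. The tool is a variant of Claborn's construction of Dedekind domains \cite{Cl}, using Jouanolou's affine bundles. Detecting exceptional torsors by the homotopy of real points is an idea used by Gille \cite{Gi}.

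\begin{lem}\label{tower}
Let $A_0$ be a regular domain finitely generated over $\Z$, and let $r\ge1$. There are finitely generated regular domains $A_0\subset A_1\subset\cdots$ with the following properties.
\begin{enumerate}
\item $\Spec A_{n+1}$ is a Zariski-locally trivial bundle of affine spaces over an open subset of $\Spec A_n$ whose complement has codimension greater than $r$.
\item $R=\bigcup A_n$ is a regular domain of dimension at most $r$.
\end{enumerate}
\end{lem}

\begin{proof}
For a prime $\p=(a_1,\dots,a_m)$ of height greater than $r$ in a regular domain $A$, put
\[
A'=A[x_1,\dots,x_m]/\bigl(\textstyle\sum a_ix_i-1\bigr).
\]
Its spectrum is a bundle of affine spaces over $\Spec A\setminus V(\p)$. A prime of $A$ that contains $\p$ generates the unit ideal of $A'$. Any other prime generates a prime of the same height. Our rings have countably many primes, so we can iterate this step in such a way that every prime of height greater than $r$ of every $A_n$ eventually generates the unit ideal.

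Let $\mathfrak q$ be a prime of $R$ and put $\mathfrak q_n=\mathfrak q\cap A_n$. Then $\hgt\mathfrak q_n\le r$, and $\mathfrak q_nA_{n+1}\subset\mathfrak q_{n+1}$ is a prime of the same height as $\mathfrak q_n$. So this inclusion is an equality for large $n$, and then $\mathfrak q=\mathfrak q_nR$. All primes of $R$ are thus finitely generated, and $R$ is Noetherian by Cohen's theorem. The ring $R_{\mathfrak q}$ is flat over $(A_n)_{\mathfrak q_n}$ and its maximal ideal is generated by $\mathfrak q_n$. So it is regular of dimension $\hgt\mathfrak q_n\le r$.
\end{proof}

We use two homomorphisms into $G_0$ over $\Z$. The first is the inclusion of $\Spin_{12}$ as the derived group of a Levi subgroup. In characteristic $0$ it decomposes $V$ as the orthogonal sum of a half-spin representation and a hyperbolic sum of two vector representations.

The second is $SL_2\times F_4\to G_0$. Here $F_4=\Aut(J)$, and $SL_2$ maps diagonally to the three commuting root subgroups $SL_2$ attached to the diagonal idempotents of $J$. In characteristic $0$ it gives the orthogonal decomposition
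\begin{equation}\label{branch}
V=\Sym^3(U)\perp(U\otimes J_0),
\end{equation}
where $U$ is the standard representation of $SL_2$ and $J_0$ is the space of elements of trace zero. We regard $G_2\subset F_4$ as acting on the octonion coordinates.

\begin{proof}[Proof of Theorem \ref{main}(2)]
Choose split $\Z$-groups $\Gamma'\subset\Gamma$ and $r=d+1$ as follows, with any closed embedding into $SL_m$ in the first four rows.
\[
\begin{array}{c|c|c|c}
\text{kernel}&\Gamma&\Gamma'&r\\ \hline
E_7&SL_m&G_0&1\\
D_6&SL_m&\Spin_{12}&1\\
E_6&SL_m&SL_2\times F_4&2\\
D_4&SL_m&SL_2\times G_2&2\\
\text{trivial}&\Spin_{13}&\Spin_{12}&6
\end{array}
\]
The quotient $\Gamma/\Gamma'=\Spec A_0$ is smooth and affine over $\Z$, with geometrically integral fibres. The torsor $\Gamma\to\Gamma/\Gamma'$ and the map $\Gamma'\to G_0$ give a triple system $M$ over $A_0$. Take $A_n$ and $R$ from Lemma \ref{tower}, and put $Y_n=\Spec A_n$. We show that $\Inv(M)_R$ has the stated generic kernel and is not of the form $\Inv(B)$. Theorem \ref{main}(1) then forces $\dim R=r$.

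\smallskip
\emph{Step 1: the generic kernel.} The fraction field of $R$ is purely transcendental over that of $A_0$, so we may compute over the latter. In the last row the torsor is trivial there, since the split group $\Spin_{13}(K)$ is transitive on vectors of length $1$ for every field $K$ of characteristic $0$.

In the other rows, every $\Gamma'$-torsor over a field yields a group whose kernel is at most the stated one. This is because $SL_2$-torsors are trivial, and $\Spin_{12}$, $F_4$, $G_2$ lie in Levi subgroups of type $D_6$, $E_6$, $D_4$. The stated kernel is attained over some field of characteristic $0$. One uses, respectively, Tits's example, an anisotropic $12$-dimensional form with trivial discriminant and Clifford invariant, an Albert division algebra, and an octonion division algebra. Since $SL_m$-torsors over fields are trivial, each of these torsors is the fibre of $\Gamma\to Y_0$ over a point. By specialization the generic fibre has the stated kernel.

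\smallskip
\emph{Step 2: every Brown algebra over $R$ is of type 1.} A quadratic \'etale $R$-algebra descends to such an algebra $\Delta$ over some $A_n$. The space $Y_0(\C)$ is simply connected, and hence so is $Y_n(\C)$, by Lemma \ref{tower}(1). Therefore $\Delta\otimes\Q\cong A_n\otimes k$ for a quadratic \'etale $\Q$-algebra $k$. Each prime number $p$ generates a prime of height one in $A_0$, hence in $A_n$. As $\Delta$ is unramified at that prime, $k$ is unramified at $p$. So $k=\Q\times\Q$, and $\Delta$ is split because $A_n$ is normal.

\smallskip
Suppose now that $\Inv(M)_R\cong\Inv(B)$. By Corollary \ref{crit}(3), $M\otimes R$ has a singular line and a Lagrangian summand. In the first two rows the singular line contradicts Step 1. In the other rows we use the Lagrangian, which is defined over some $A_n$.

\smallskip
\emph{Step 3: a Chern class must vanish.} The pair $(M,b)$ gives a real symplectic vector bundle $\xi$ on $Y_0(\R)$. It has Chern classes, defined by any compatible complex structure. By transversality, a map from the sphere $S^r$ to a manifold can be moved off a closed semialgebraic subset of codimension greater than $r$. So by Lemma \ref{tower}(1), every map $\sigma\colon S^r\to Y_0(\R)$ lifts up to homotopy to $Y_n(\R)$. Hence $\sigma^*\xi$ has a Lagrangian subbundle, and is the complexification of that subbundle. Its odd Chern classes are then $2$-torsion. Since $r/2$ is odd, we get
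\[
c_{r/2}(\sigma^*\xi)=0\quad\text{in }H^r(S^r,\Z)=\Z.
\]
It remains to find a map $\sigma$ for which this fails.

\smallskip
\emph{Step 4: the case $r=2$.} Choose a point of $Y_0(\R)$ at which the second factor of $\Gamma'$ is twisted to its compact form $C$. The corresponding Albert algebra has positive definite trace form. The orbit of the point is $SL_m(\R)/(SL_2(\R)\times C)$. Since $\pi_1(SL_m(\R))=\Z/2$, twice the generator of $\pi_1(SL_2(\R))$ is the clutching class of a map $\sigma$ from $S^2$ to this orbit. Then $c_1(\sigma^*\xi)$ is, up to sign, twice the sum of the weights of $SO(2)$ on \eqref{branch}, taken for an invariant compatible complex structure.

On $U\otimes J_0$ the symplectic form is the product of the determinant and a definite form, so this summand contributes $\pm26$. The summand $\Sym^3(U)$ contributes $\pm3\pm1$. The total is not zero.

\smallskip
\emph{Step 5: the case $r=6$.} Let $\sigma$ be the inclusion of $S^6=\Spin(7)/\Spin(6)$ in $\Spin(7,6)/\Spin(6,6)$. The two vector representations give a hyperbolic bundle and contribute nothing to $c_3$. Under $\Spin(6)\times\Spin(6)$, the complexified half-spin representation is the sum of a product $\C^4\otimes\C^4$ of half-spin representations and its dual. These two are irreducible and not isomorphic. So an invariant complex structure makes the real half-spin representation into one of them. The resulting bundle is the sum of four copies of a half-spin bundle of $S^6$, and a half-spin bundle has $c_3=\pm2$. Hence $c_3(\sigma^*\xi)=\pm8\ne0$.
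\end{proof}

These rings are infinite unions. Here is a counterexample on an affine conic.

\begin{eg}\label{conic}
Let $(M_0,b,q)$ be a triple system with anisotropic group over a field $k$ of characteristic $0$. Then $q$ is anisotropic, since a nontrivial zero would be an unstable vector and would give a cocharacter defined over $k$ \cite{Ke}. By Theorem \ref{LG}, $M_0$ is associated to a Brown algebra, whose discriminant algebra must be a field $k(\sqrt a)$. Put $F=k(t)$ and
\[
R=F[x,y]/(x^2-ty^2-a).
\]
The projective conic has no $F$-point, so its Picard group is generated by the point $\infty$ at infinity, which has degree $2$. Hence $R$ is a principal ideal domain with $R^\times=F^\times$.

The $y$-adic completion of $R$ is $\hat R=F(\sqrt a)[[y]]$. The grading cocharacter is defined over $k(\sqrt a)$. Its value at $y$, divided by the scalar $y$, is a similarity of $M_0\otimes\hat R_y$ with multiplier $y$. So $(M_0\otimes R_y,yb,y^2q)$ and $(M_0\otimes\hat R,b,q)$ glue to a triple system $M$ over $R$.

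The residue field $k(\sqrt t)$ of $\infty$ is purely transcendental over $k$, so $q$ is anisotropic over it. Therefore the nonzero values of $q$ over the fraction field of $R$ have valuation divisible by $4$ at $\infty$. As $y$ has a simple pole there, $y^2q$ never takes a value in $R^\times$. By Corollary \ref{crit}(1) and (4), $\Inv(M)$ is not of the form $\Inv(B)$.
\end{eg}

The threefold is obtained by a degeneration argument of the kind used by Gabber in the appendix to \cite{CT}.

\begin{proof}[Proof of Theorem \ref{varieties}(2)]
The complex variety $Y=SL_{56}/G_0$ is smooth, affine and simply connected, and it carries a triple system $M$. Tits's example over $\C(x,y,t)$ is pulled back from a point $z\in Y$. So $M\otimes\kappa(z)$ has no singular element. The transcendence degree of $\kappa(z)$ is at most $3$, and so it is exactly $3$ by \cite{dJHS}. Put $r=\dim Y-3$. Embed $Y$ in an affine space, and choose polynomials $h_1,\dots,h_r$ generating the maximal ideal of $\mathcal O_{Y,z}$. Let $m\ge1$ bound their degrees.

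By Bertini's theorem and the Lefschetz theorem for quasi-projective varieties \cite[Part II, 1.2]{GM}, $r$ general polynomials of degree at most $m$ cut out a smooth, connected, simply connected threefold in $Y$. Take $h'_1,\dots,h'_r$ general, and define $\mathcal X\subset Y\times\mathbb A^1$ by the equations $(1-t)h_i+th'_i=0$. All but finitely many fibres of $\mathcal X\to\mathbb A^1$ are such threefolds. So the geometric generic fibre $X$ is a smooth connected affine threefold over $\overline{\C(t)}\cong\C$. It has no nontrivial \'etale double cover, since such a cover would spread out to almost all fibres. By Corollary \ref{crit}(3), it suffices to show that $M$ has no singular line over the function field of $X$.

Such a line would be defined over the function field of $\mathcal X_{K'}$ for some finite extension $K'/\C(t)$. Let $O\subset K'$ be a valuation ring over $t=0$; its residue field is $\C$. The local ring of $Y\times\Spec O$ at the point $z$ of the closed fibre is regular of dimension $r+1$. The equations of $\mathcal X$ and a uniformizer of $O$ generate its maximal ideal. Hence the local ring of $\mathcal X_O$ at $z$ is a discrete valuation ring, with residue field $\kappa(z)$ and with fraction field the function field of $\mathcal X_{K'}$. By specialization $M\otimes\kappa(z)$ has a singular line, a contradiction.
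\end{proof}

\section{Inner ideals}\label{idealsec}

The definition of inner ideal in \cite{G} involves a factor $2$, which we first remove. Give $\Lie(G_0)_\Q$ the invariant form for which coroots have square length $2$. Define a quadratic map $\mu\colon V_\Q\to\Lie(G_0)_\Q$ by $(\mu(v),X)=\frac12b(Xv,v)$, and let $\mu(v,w)$ be its polarization. Comparing weights gives $\mu(u_\lambda)=0$ and
\begin{equation}\label{mu}
\mu(u_\lambda,u_\nu)=
\begin{cases}
0&\text{if $\lambda,\nu$ are adjacent,}\\
\pm X_{\lambda+\nu}&\text{if $\lambda+\nu$ is a root,}\\
\pm Z_\lambda&\text{if $\nu=-\lambda$,}
\end{cases}
\end{equation}
where $Z_\lambda u_\rho=(\lambda,\rho)u_\rho$. The operator $Z_\lambda+\frac12$ is integral. So $\mu$ defines a $G_0$-equivariant quadratic map $V\to\End(V)/\Z\cdot1$, and by twisting a map $\mu\colon M\to\End(M)/R\cdot1$ for each triple system $M$ over $R$.

\begin{defn}
A direct summand $I\subset M$ is an \emph{inner ideal} if, for each $x\in I$, the class $\mu(x)$ has a representative with image in $I$.
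\end{defn}

For $I$ of rank less than $56$, the image of $\Hom(M,I)$ in $\End(M)/R\cdot 1$ is a direct summand. As $\mu$ is quadratic, the condition is stable under base change and defines a closed subscheme of each Grassmannian. Let $\cI(M)$ be the union of these subschemes for the ranks $1,\dots,55$.

When $2$ is invertible, $\mu(x)$ has a preferred representative in $\Lie(\Inv(M))$. The operator $U_x$ of \cite{G} satisfies
\[
U_x((e-f)z)=\pm2\mu(x)z\pm2b(z,x)x
\]
in $B_0$. Indeed, the equivariant quadratic maps $V_\Q\to\End(V_\Q)$ form a plane, and the coefficients are found by taking $x=1$ and $x=e$. So an inner ideal in the sense of \cite{G} is one in our sense. The converse follows from Theorem \ref{ideals}, by inspection of the ideals listed there.

For a set $S$ of weights let $I_S$ be the span of the $u_\lambda$ with $\lambda\in S$. Call $S$ a \emph{clique} if its members are pairwise adjacent. For a root $\alpha$ put $S_\alpha=\{\lambda\mid(\lambda,\alpha)=1\}$. This set has $12$ elements, and $I_{S_\alpha}$ is the image of $X_\alpha$. By \eqref{mu}, $\mu$ vanishes on $I_S$ if $S$ is a clique. On $I_{S_\alpha}$ we have $\mu(x)=Q(x)X_\alpha$ for a hyperbolic quadratic form $Q$. So these are inner ideals.

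\begin{lem}\label{faces}
Over a field, if $I_S$ is a proper inner ideal, then $S$ is a clique or some $S_\alpha$.
\end{lem}

\begin{proof}
If two members of $S$ have as their sum a root $\beta$, then $S_\beta\subset S$, because $X_\beta+c$ is invertible for $c\ne0$. If $\pm\lambda\in S$, consider the $27$ weights adjacent to $\lambda$ and the $27$ adjacent to $-\lambda$. The eigenvalues of a representative of $Z_\lambda$ on these two sets differ by $1$, so $S$ contains one of the sets. It then contains two weights whose sum is a root. Thus if $S$ is not a clique it contains some $S_\alpha$.

Suppose that $S\ne S_\alpha$. Choose an orthonormal basis $\e_1,\dots,\e_6$ of $\alpha^\perp$ in which the weights are $\pm\frac\alpha2\pm\e_i$ and the \emph{half-spin weights} $\frac12\sum\pm\e_i$ with an even number of minus signs. Then $S_\alpha=\{\frac\alpha2\pm\e_i\}$. If $S$ contains $-\frac\alpha2\pm\e_i$, then it contains $S_\beta$ for $\beta=\pm\e_i+\e_j$ with $j\ne i$. So in any case $S$ contains a half-spin weight $\nu$.

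Let $\nu'$ be obtained from $\nu$ by changing one sign. The root $\beta=\frac\alpha2+\nu'$ is the sum of $\nu$ and a member of $S_\alpha$, and $S_\beta$ contains every weight obtained from $\nu'$ by changing one sign. Repeating this, we find that $S$ contains all half-spin weights. Each root $\pm\e_i\pm\e_j$ is a sum of two of these, so $S$ also contains every $-\frac\alpha2\pm\e_i$. Hence $I_S=V$, a contradiction.
\end{proof}

The cliques and the sets $S_\alpha$ are the vertex sets of the proper faces of the convex hull of the weights, which is Gosset's polytope $3_{21}$. Each nonempty one is conjugate under the Weyl group to the set $S(D)$ of weights in $\omega-\sum_{i\in D}\Z_{\ge0}\alpha_i$ for exactly one $D$ in the following table.
\[
\begin{array}{l|c|l}
D&\text{rank of }I_{S(D)}&\Theta\\ \hline
\emptyset&1&\{1\}\\
\{1\}&2&\{2\}\\
\{1,2\}&3&\{3\}\\
\{1,2,3\}&4&\{4\}\\
\{1,2,3,4\}&5&\{5,6\}\\
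\{1,2,3,4,6\}&6&\{5\}\\
\{1,2,3,4,5\}&6&\{6,7\}\\
\{1,2,3,4,5,7\}&7&\{6\}\\
\{1,2,3,4,5,6\}&12&\{7\}
\end{array}
\]
The module $I_{S(D)}$ is stable under the standard parabolic $P_\Theta$ of type $\Theta$. Over any field, no root vector outside $\Lie(P_\Theta)$ preserves it. So its stabilizer is $P_\Theta$ as a scheme.

\begin{thm}\label{ideals}
Let $M$ be a triple system over any ring. Then $\cI(M)$ is the disjoint union of the schemes of parabolic subgroups of $\Inv(M)$ of the nine types $\Theta$ in the table, an inner ideal corresponding to its stabilizer. In particular $\cI(M)$ is smooth, and the rank of a proper inner ideal is at most $7$ or equal to $12$.
\end{thm}

\begin{proof}
By twisting and the fibre criterion, it suffices to show that the natural map $\coprod G_0/P_\Theta\to\cI(V)$ is an isomorphism over an algebraically closed field. Let $I=I_S$ be as in Lemma \ref{faces}. We claim that the tangent space of $\cI(V)$ at $I$ is spanned by the images of root vectors. Granting this, $\cI(V)$ is smooth at $I$ and the orbit of $I$ is an open subscheme. The complement of these orbits is closed and $G_0$-stable, and by Lemma \ref{faces} it has no point fixed by the maximal torus. So it is empty, and the theorem follows.

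Let $\varphi\colon I\to V/I$ be a tangent vector, and identify $V/I$ with the span of the remaining $u_\nu$. If $x\in I$ and $\mu(x)=0$, then $\mu(x+\epsilon\varphi x)=\epsilon\mu(x,\varphi x)$ over the dual numbers. Hence
\begin{equation}\label{tangent}
\mu(x,\varphi x)\text{ has a representative with image in }I.
\end{equation}
A root vector $X_\gamma$ has such a representative only if $S_\gamma\subset S$. The class of $Z_\lambda$ never has one, as all its representatives have rank at least $27$.

We may assume that $\varphi$ is nonzero and has a weight $\delta$. Let $S'$ be the set of $\lambda\in S$ for which $\lambda+\delta$ is a weight outside $S$. Then $\varphi u_\lambda=c_\lambda u_{\lambda+\delta}$ for $\lambda\in S'$, and $\varphi$ kills the other basis vectors. Choose $\lambda$ with $c_\lambda\ne0$ and apply \eqref{tangent} to $u_\lambda$. We cannot have $\lambda+\delta=-\lambda$. Nor can $\gamma=2\lambda+\delta$ be a root, since then $\lambda+\delta\in S_\gamma\setminus S$. So $\lambda+\delta$ is adjacent to $\lambda$, and $\delta$ is a root.

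Let $\lambda,\nu\in S'$ be adjacent. Then $(\lambda,\nu+\delta)=-\frac12$, so $\gamma=\lambda+\nu+\delta$ is a root, and $\nu+\delta\in S_\gamma\setminus S$. For $x=u_\lambda+u_\nu$ we have $\mu(x)=0$ and $\mu(x,\varphi x)=(\pm c_\lambda\pm c_\nu)X_\gamma$. By \eqref{tangent}, $c_\lambda$ determines $c_\nu$.

Finally, $S'$ is connected under adjacency. Indeed, if it is not a clique, then $S=S_\alpha$ and $S'$ contains a pair $\lambda,\alpha-\lambda$. This forces $(\alpha,\delta)=-2$, so $\delta=-\alpha$ and $S'=S_\alpha$, which is connected. The tangent vectors of weight $\delta$ therefore form a line, and it is spanned by the image of $X_\delta$.
\end{proof}

\section{Flag schemes for groups of type $E_7$}\label{flagsec}

The \emph{type} of an inner ideal is the type of its stabilizer. If all nine types are used, inclusion is the only incidence relation needed.

Let $\Theta$ be a nonempty set of nodes and put $\Theta'=\Theta\cap\{5,6,7\}$. A \emph{$\Theta$-chain} is a chain of inner ideals, ordered by inclusion, with the following members. It has one ideal of type $\{i\}$ for each $i\in\Theta$ with $i\le4$. If $\Theta'$ occurs in the table, it has one more ideal, of type $\Theta'$. If $\Theta'$ is $\{5,7\}$ or $\{5,6,7\}$, it has two more, of types $\Theta'\setminus\{7\}$ and $\{7\}$.

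\begin{thm}\label{flags}
For a triple system $M$ over any ring, the scheme of parabolic subgroups of type $\Theta$ of $\Inv(M)$ is isomorphic to the scheme of $\Theta$-chains in $M$.
\end{thm}

\begin{proof}
We may assume that $M$ is split. The ideals $I_{S(D)}$ provide a $\Theta$-chain with stabilizer $P_\Theta$, so we need only show that all $\Theta$-chains are locally conjugate. By Theorem \ref{ideals} we may assume that the largest member is some $I=I_{S(D)}$.

If $I$ has rank at most $7$, its stabilizer induces at least $SL(I)$ on it. This group is locally transitive on chains of summands of given ranks.

If $I$ has rank $12$, then $\mu$ vanishes on the smaller members of the chain, so they are totally singular for $Q$. The stabilizer of $I$ contains $\Spin(Q)$. This group is locally transitive on totally singular chains of given ranks, provided that the family of a member of rank $6$ is prescribed. The table shows that the two families have the different types $\{5\}$ and $\{6,7\}$, so the type does prescribe the family.
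\end{proof}

The isomorphisms in Theorems \ref{ideals} and \ref{flags} are equivariant under the adjoint group, so they can be twisted by any of its torsors. Both theorems therefore hold for every group of type $E_7$ over a ring, whatever its Tits algebra. The Grassmannians are then replaced by the schemes of right ideals in the Azumaya algebra obtained by twisting $\End(V)$.

\end{document}
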